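\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Deciding Balancedness of Finite-Copying Tree-to-Word Transducers
in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can decide whether all outputs of an MSO-definable
tree-to-word transformation are correctly bracketed, for any number of
bracket types. For top-down transducers with a fixed copying bound and a
fixed input rank the algorithm runs in polynomial time. In language terms,
inclusion of a multiple context-free language in a Dyck language is decidable.
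The proof reads the stack of open brackets as a number and derives a test set
for its integrality. Without a copying bound the problem is undecidable, and
its relaxation to the free group is not primitive recursive.
\end{abstract}

\section{Introduction}

Programs that generate XML or HTML often print their result as plain text, and
then nothing forces the tags to match. The following program walks twice over
a list and turns it into nested sections.
\begin{verbatim}
  main(x)         ->  open(x) close(x)
  open(entry(x))  ->  <section> <h1>Title</h1> open(x)
  close(entry(x)) ->  close(x) <p>Notes</p> </section>
  open(nil), close(nil) print nothing
\end{verbatim}
Each start tag is written in the first pass and its end tag in the second.
The \emph{balancedness problem} asks whether the tags match on every input.

We study this problem for \emph{finite-copying} tree-to-word transducers, which
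process each input node a bounded number of times. With regular look-ahead they
compute exactly the tree-to-word transformations definable in monadic
second-order logic (MSO)~\cite{EM99}. Balancedness contains the equivalence
problem: print the output of one transducer as opening brackets, followed by the
mirrored output of the other as closing brackets.

Boiret and Palenta decide equivalence of linear transducers in polynomial
time~\cite{BP16}. Maneth and Seidl decide balancedness of finite-copying
transducers for a \emph{single} pair of brackets~\cite{MS18}. For several pairs,
L\"obel, Luttenberger and Seidl treat transducers that make two linear passes
over the input~\cite{LLS20}. To our knowledge, decidability for finite-copying
transducers with two pairs of brackets has remained open. We prove decidability
for any number of pairs, and we obtain polynomial time when the copying bound
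and the rank of the input symbols are fixed.

Section~\ref{sec_model} encodes the stack of open brackets as a number, so that
a mismatch becomes a non-integer value. Section~\ref{sec_test} shows that the
value of any output prefix is an \emph{integer} linear combination of values of
simpler ones. This leads to polynomially many compressed test words, without
any normal form or case analysis of periodic states. Section~\ref{sec_limits}
shows that three natural extensions of the problem are out of reach.
Proofs that are not given in the text are in the appendix.

\textbf{Related Work.}
Inclusion of a context-free language in a Dyck language was shown decidable by
Knuth for one pair of brackets~\cite{Knuth67} and by Berstel and Boasson for
several pairs~\cite{BB02}. Tozawa and Minamide gave a polynomial
algorithm~\cite{TM07}, and~\cite{LLS20} extends this to prefixes of Dyck words.
Dyck inclusion has also been studied for context-bounded concurrent
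programs~\cite{BGMTZ23}. Equivalence is decidable for MSO-definable
transformations~\cite{EM06} and for arbitrary top-down tree-to-word transducers,
even over the free group~\cite{SMK18}. For linear transducers the free group
case is in polynomial time~\cite{LLS20b}.

Three ingredients of our proof have a history. Writing a stack as a number is
folklore, and positional encodings of outputs are used in~\cite{SMK18}.
Integrality of weighted automata is a classical topic~\cite{BR11}. Test sets
that consist of derivations with few non-default choices come from Plandowski's
work on morphism equivalence~\cite{Pla94}. Those test sets preserve equations.
We have to preserve integrality, and for this the defaults must be extremal and
sometimes pumped.

\section{Preliminaries}\label{sec_prelim}

We write $[m]$ for $\{1,\dots,m\}$. The output alphabet is
$\Delta=\{a_1,\dots,a_\gamma,\bar a_1,\dots,\bar a_\gamma\}$ with $\gamma\ge1$.
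It consists of opening and closing brackets; other output letters can be erased
beforehand. A word is reduced by repeatedly deleting factors $a_i\bar a_i$.
It is \emph{balanced} if it reduces to $\eps$, and \emph{well-formed} if it
reduces to a word of opening brackets. The well-formed words are the prefixes
of balanced words. A language is balanced (well-formed) if all its words are.
The \emph{height} $h(w)$ is the number of opening brackets of $w$ minus the
number of closing ones.

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one
rule per non-terminal. It describes a single word, whose length may be
exponential.

In a \emph{multiple context-free grammar} (MCFG)~\cite{SMFK91}, each
non-terminal $A$ has a dimension $\dim A\ge0$ and generates a set $L(A)$ of
$(\dim A)$-tuples of words. A rule has the form
\[
  A(\alpha_1,\dots,\alpha_{\dim A})\leftarrow B_1,\dots,B_s .
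\]
The $\alpha_j$ are words over $\Delta$ and the variables $x_{i,l}$ with
$i\in[s]$ and $l\in[\dim B_i]$. Every variable occurs exactly once in
$\alpha_1\cdots\alpha_{\dim A}$. If we substitute the components of a tuple of
$L(B_i)$ for the variables $x_{i,l}$, for each $i$, we obtain a tuple of $L(A)$.
The start symbol has dimension one and generates $L(G)$. The \emph{dimension} of
$G$ is the largest $\dim A$, and its \emph{rank} is the largest $s$.
Non-terminals that generate nothing are always removed.

A \emph{context} from $A$ to $B$ is a derivation tree with root $A$ and one
unexpanded leaf $B$. Put the variables $z_1,\dots,z_{\dim B}$ at this leaf. The
yield is then a tuple in which each $z_l$ occurs once. The \emph{shape} of the
context is this tuple with all terminals erased. The variables cut the yield
into $\dim A+\dim B$ possibly empty terminal words, the \emph{segments} of the
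context. Shape and segments together determine the yield.

\section{Finite-Copying Tree-to-Word Transducers}\label{sec_model}

A \emph{tree-to-word transducer} $M$ over a ranked input alphabet $\Sigma$ has a
finite set of states and
\begin{compactitem}
\item an axiom $u_0\,q_1(x)\,u_1\cdots q_n(x)\,u_n$,
\item for each state $q$ and each $f\in\Sigma$ at most one rule
$q,f\to u_0\,q_1(x_{i_1})\,u_1\cdots q_n(x_{i_n})\,u_n$,
\end{compactitem}
where the $u_j$ are output words and the $i_j$ are child positions of $f$.
The output of $q$ on $f(t_1,\dots,t_s)$ is the right-hand side with each call
$q'(x_i)$ replaced by the output of $q'$ on $t_i$. It is undefined if a needed
rule is missing. The transducer is \emph{$k$-copying} if, on every tree of its
domain, each node receives at most $k$ calls. Linear transducers are
$1$-copying. We call $M$ balanced (well-formed) if its range is.

\begin{example}\label{ex_three}
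Let $c,d$ be unary input symbols and $e$ a leaf. Take the axiom
$b\,q_1(x)\,q_2(x)\,q_3(x)\,\bar b$ and the rules
\[
\begin{array}{lll}
q_1,c\to a\,q_1(x_1), & q_2,c\to a\,q_2(x_1), & q_3,c\to\bar a\bar a\,q_3(x_1),\\
q_1,d\to a\,q_1(x_1), & q_2,d\to\bar a\,q_2(x_1), & q_3,d\to q_3(x_1),
\end{array}
\]
with output $\eps$ on $e$. Suppose the input has $i$ symbols $c$ and $j$ symbols
$d$. The first pass opens $i+j$ brackets. The second opens $i$ and closes $j$
in an arbitrary order, and the third closes $2i$. So this $3$-copying transducer
is balanced. The pass that opened a given bracket cannot be determined with
finite memory at the moment the bracket is closed.
\end{example}

The range of a $k$-copying transducer is generated by an MCFG of dimension $k$.
The construction is standard. Non-terminals are sequences of at most $k$ states.
For a sequence and a symbol $f$, the components of the rule are the right-hand
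sides of its states for $f$. The $i$-th child is the sequence of states called
on $x_i$, and the rule is omitted if one of these sequences is longer than $k$.
The axiom gives the start rule. The grammar has size $|M|^{O(k)}$, and its rank
is bounded by the rank of $\Sigma$ (or by one). We can therefore work with MCFGs.

If $a_0$ is a new bracket, then $w$ is balanced if and only if $a_0w\bar a_0$ is
well-formed. So it is enough to decide well-formedness.

\subsection{Stacks as Numbers}

It is tempting to combine two tests that are known to be decidable: balancedness
with the bracket types ignored, and triviality in the free group. This fails,
since $a\bar b\,b\bar a$ passes both. We use a different invariant.

\begin{definition}
Let $p=\gamma+1$. The \emph{value} of a word is the rational number given by
\[
\val(\eps)=0,\qquad \val(wa_i)=p\cdot\val(w)+i,\qquad
\val(w\bar a_i)=\frac{\val(w)-i}{p}.
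\]
\end{definition}

Induction on the length of $v$ and of $w$ gives
\begin{equation}\label{eq_val}
\val(uv)=\val(u)\,p^{h(v)}+\val(v)
\qquad\text{and}\qquad |\val(w)|\le p^{|w|}-1 .
\end{equation}

\begin{lemma}\label{lem_int}
A word is well-formed if and only if all its prefixes have integer values.
\end{lemma}
\begin{proof}
Deleting a factor $a_i\bar a_i$ does not change the value. So if $u$ reduces to
$a_{i_1}\cdots a_{i_m}$, then $\val(u)$ is the integer with the digits
$i_1\cdots i_m$ in base $p$. Suppose that $u$ is well-formed and $u\bar a_j$ is
not. Then $m=0$ or $i_m\ne j$. In both cases $p$ does not divide $\val(u)-j$,
so $\val(u\bar a_j)\notin\Z$.
\end{proof}

We need two routine constructions. The first turns well-formedness into the
question whether all words of an MCFG have integer values. The second lets us
treat contexts like ordinary derivations.

\begin{lemma}\label{lem_grammars}
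Let $G$ be an MCFG of dimension at most $k$ and rank at most $r$. The following
can be constructed in time polynomial in $|G|$ and $(2k)!$.
\begin{compactenum}
\item An MCFG with the same bounds that generates the prefixes of the words of
$L(G)$.
\item An extension $G^+$ of $G$, of dimension at most $2k$ and rank at most $r$,
whose additional non-terminals $[A,B,\tau]$ generate the segment tuples of the
contexts from $A$ to $B$ of shape $\tau$.
\end{compactenum}
\end{lemma}

\section{A Polynomial Test Set}\label{sec_test}

We show that integrality of all values can be checked on few words. First we
exchange parts of a word for parts of smaller or equal height. Then we compute
the best possible replacements, which reduces the problem to derivations with
boundedly many pieces. Finally we bound the exponents inside these pieces.

\subsection{Exchanging Factors}

\begin{example}
Let $w=y_1y_2$ and let $y_1',y_2'$ be arbitrary words. With
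$\rho=p^{h(y_2)-h(y_2')}$, equation~\eqref{eq_val} gives
\[
\val(y_1y_2)=\val(y_1'y_2)+\rho\,\val(y_1y_2')-\rho\,\val(y_1'y_2').
\]
If $h(y_2')\le h(y_2)$, then $\rho$ is an integer. So a non-integer value on the
left forces one on the right.
\end{example}

A part of a derivation contributes several factors to the output, and the
factors of different parts may interleave in any way. The next lemma covers this
situation. It is the core of the proof.

\begin{lemma}\label{lem_exchange}
Let $\kappa\ge1$ and $m=3(\kappa+1)^2$. Let $w=y_1\cdots y_\ell$, and let
$I_1,\dots,I_m\subseteq[\ell]$ be pairwise disjoint sets of size at most
$\kappa$. There are subsets $J_i\subseteq I_i$ with the following property.
Let words $y'_j$ be given for $j\in I_1\cup\dots\cup I_m$ such that
\[
\sum_{j\in J_i}h(y'_j)\le\sum_{j\in J_i}h(y_j)\qquad\text{for all }i\in[m].
\]
For $T\subseteq[m]$, let $w_T$ arise from $w$ by replacing $y_j$ with $y'_j$ for
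all $j\in\bigcup_{i\in T}I_i$. Then $\val(w)$ is an integer linear combination
of the values $\val(w_T)$ with $T\ne\emptyset$.
\end{lemma}

Each replacement has to satisfy only \emph{one} inequality. Suitable
replacements can therefore be found by optimizing a single linear function.

\subsection{Extremal Derivations}

For a tuple $w$ and a set $J$ of component indices, let
$h_J(w)=\sum_{j\in J}h(w_j)$. We want a tuple of $L(X)$ that minimizes $h_J$.
The minimum need not exist, so we allow families of tuples.

A \emph{pattern} is a concatenation of words $u$ and powers $v^{N}$, where $u$
and $v$ are given by SLPs and each exponent is a parameter. An \emph{instance}
is obtained by choosing natural numbers for the parameters.

\begin{lemma}\label{lem_extremal}
Let $G$ be an MCFG of dimension at most $K$, let $X$ be a non-terminal and let
$J\subseteq[\dim X]$. In time polynomial in $|G|$ and $K!$ one can compute a
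tuple $e_{X,J}(N)$ of patterns in one parameter $N$, with at most $2K$ powers in
total, such that
\begin{compactitem}
\item $e_{X,J}(N)\in L(X)$ for all $N\in\N$, and
\item for every $w\in L(X)$ there is an $N$ with $h_J(e_{X,J}(N))\le h_J(w)$.
\end{compactitem}
\end{lemma}

Now let $G$ have dimension at most $k$ and rank at most $r$, with $k,r\ge1$. We
apply Lemma~\ref{lem_extremal} to $G^+$ with $K=2k$, and use the resulting tuples
as building blocks.

\begin{definition}
A \emph{sketch} is a derivation tree of $G$ from the start symbol in which two
further kinds of nodes are allowed:
\begin{compactitem}
\item a leaf $(A,J)$, which stands for a derivation from $A$ with yield
$e_{A,J}(N)$;
\item a unary node $([A,B,\tau],J)$, which stands for a context from $A$ to $B$
with shape $\tau$ and segments $e_{[A,B,\tau],J}(N)$.
\end{compactitem}
Each of these nodes has its own parameter.
\end{definition}

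The yield of a sketch is a pattern in which every parameter occurs in at most
$4k$ powers. All its instances belong to $L(G)$. In a large sketch we find many
disjoint parts with at least two nodes each. By Lemma~\ref{lem_exchange}, some of
them can be replaced by single nodes without losing a non-integer value. This
gives the following bound.

\begin{theorem}\label{thm_sketch}
Let $m=3(2k+1)^2$. If some word of $L(G)$ has a non-integer value, then so does
an instance of a sketch with at most $1+2m^2r$ nodes.
\end{theorem}

\subsection{Bounding Exponents}

Small values of the parameters are not sufficient.

\begin{example}
The pattern $b\,a^{2^n}\,\bar a^{N}$ has a description of size $O(n)$. Its
instances are well-formed exactly for $N\le2^n$.
\end{example}

It turns out that small values and one large value for each parameter are
enough.

\begin{lemma}\label{lem_exponents}
Let $w(N_1,\dots,N_q)$ be a pattern in which every parameter occurs in fewer than
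$d$ powers. Let $L=|w(1,\dots,1)|$ and $H=d^2(2L+1)$. Call \emph{test vectors}
the vectors of $\{0,\dots,d-1\}^q$ and those obtained from them by adding $H$ to
one coordinate. If $\val(w(N))\in\Z$ for all test vectors $N$, then
$\val(w(N))\in\Z$ for all $N\in\N^q$.
\end{lemma}

\subsection{Testing Balancedness in Polynomial Time}

The values of the test words may have exponentially many digits, but we never
compute them. We test the words themselves for well-formedness. For a single
compressed word this is a special case of~\cite{LLS20}; the appendix contains a
short proof.

\begin{lemma}\label{lem_slp}
Whether the word described by an SLP is well-formed can be decided in polynomial
time.
\end{lemma}

Altogether, the following steps decide whether $L(G)$ is well-formed.
\begin{compactenum}
\item Build the grammar $G'$ for the prefixes of $L(G)$ and its extension
$(G')^+$.
\item Compute all tuples $e_{X,J}(N)$ for $(G')^+$.
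\item Enumerate the sketches of $G'$ with at most $1+2m^2r$ nodes, where
$m=3(2k+1)^2$.
\item For each sketch and each of its test vectors, with $d=4k+1$, build an SLP
for the instance. Accept if all these words are well-formed.
\end{compactenum}

\begin{theorem}\label{thm_mcfg}
Let $G$ be an MCFG of dimension at most $k$ and rank at most $r$, with
$k,r\ge1$. Whether $L(G)$ is well-formed, and whether it is balanced, can be
decided in time $|G|^{O((kr)^c)}$ for an absolute constant $c$.
\end{theorem}
\begin{proof}
Every test word is a prefix of a word of $L(G)$. So the algorithm accepts if
$L(G)$ is well-formed. Conversely, suppose that it accepts. By
Lemma~\ref{lem_int} all test words have integer values. By
Lemma~\ref{lem_exponents} so do all instances of the enumerated sketches, and by
Theorem~\ref{thm_sketch} so do all words of $L(G')$. Hence $L(G)$ is well-formed
by Lemma~\ref{lem_int}.

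Steps 1 and 2 take time polynomial in $|G|$ and $(2k)!$, and they produce a set
of node labels of that size. A sketch is determined by its labels in preorder.
Step 3 allows $b=O(k^4r)$ nodes, so the number of sketches is at most
$(|G|\,(2k)!)^{O(b)}$. Each has at most $(b+1)d^b$ test vectors. The number $H$
has polynomially many bits in the size of the pattern, so repeated squaring
yields SLPs of polynomial size for the instances. Lemma~\ref{lem_slp} completes
the bound. Balancedness is reduced to well-formedness as in
Section~\ref{sec_model}.
\end{proof}

For transducers we obtain our main theorem.

\begin{theorem}\label{thm_main}
For all fixed $k$ and $r$, balancedness and well-formedness of $k$-copying
tree-to-word transducers with input symbols of rank at most $r$ are decidable in
polynomial time. If $k$ (in unary) and $r$ are part of the input, both problems
are \textsc{Exptime}-complete.
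\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm_mcfg} and the construction in
Section~\ref{sec_model}. Emptiness of the intersection of $k$ deterministic
top-down tree automata is \textsc{Exptime}-hard~\cite{Seidl94}. Turn these
automata into transducers with empty output and initial states $q_1,\dots,q_k$,
and take the axiom $q_1(x)\cdots q_k(x)\,\bar a_1$. The result is well-formed,
and balanced, exactly if the intersection is empty.
\end{proof}

\begin{corollary}
Given an MSO-definable tree-to-word transformation and a regular tree language,
it is decidable whether all outputs on this language are balanced. This remains
true if the brackets are tags \verb|<n>| and \verb|</n>| whose names \verb|n| are
arbitrary words printed letter by letter.
\end{corollary}
\begin{proof}
The set of outputs is effectively a multiple context-free
language~\cite{EM99,Weir92}, so Theorem~\ref{thm_mcfg} applies. For tags, replace
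a start tag with name $n_1\cdots n_l$ by $a_\#a_{n_1}\cdots a_{n_l}$ and the
corresponding end tag by $\bar a_{n_l}\cdots\bar a_{n_1}\bar a_\#$. Erase the
remaining text, and map words with broken tag syntax to $\bar a_\#$. The tags
match if and only if the result is balanced. This rewriting is MSO-definable, and
MSO-definable transformations are closed under composition~\cite{CE12}.
\end{proof}

\section{Limits}\label{sec_limits}

One may try to drop the copying bound, or to check a schema in addition to the
tags. Both attempts lead to undecidable problems. If the copying bound is
dropped and brackets may cancel in both directions, we arrive at equivalence
over the free group, which is decidable~\cite{SMK18}. We show that the
polynomial bound for linear transducers~\cite{LLS20b} has no primitive recursive
counterpart in this generality.

\begin{theorem}\label{thm_limits}
The following holds already for input symbols of rank at most one.
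\begin{compactenum}
\item Balancedness is undecidable for total transducers with one pair of brackets
and outputs of polynomial length.
\item Given a balanced $4$-copying transducer and a regular language of unranked
trees, it is undecidable whether every output is the bracketing of a tree of this
language.
\item Equivalence of total transducers with output in the free group on two
generators is Ackermann-hard, even if one of them is constant.
\end{compactenum}
\end{theorem}

The third part adapts the lower bound of Benedikt, Duff, Sharad and Worrell for
polynomial automata~\cite{BDSW17}, with commutators in the role of products.

\section{Conclusion}

Whether an MSO-definable tree-to-word transformation always produces matching
tags is decidable. For a fixed copying bound and a fixed rank it is decidable in
polynomial time. The proof rests on two facts. A mismatch is a failure of
integrality, and integrality can be checked on derivations made of a bounded
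number of rules and extremal pieces.

Two questions remain. First, the degree of our polynomial depends on the rank,
whereas the equivalence test of~\cite{BP16} allows arbitrary ranks. We do not
know whether balancedness is in polynomial time when only the copying bound is
fixed. Second, the Ackermann lower bound needs inverses. It does not settle the
complexity of equivalence for unrestricted transducers with output in a free
monoid.

\appendix

\section{Proof of Lemma~\ref{lem_grammars}}
\begin{proof}
\emph{Prefixes.} The new non-terminals are pairs $(A,\theta)$, where $\theta$
marks each component of $A$ with \emph{keep}, \emph{cut} or \emph{drop}, and at
most one component with \emph{cut}. The pair is meant to generate the tuples
obtained from those of $L(A)$ by leaving the kept components unchanged, replacing
the cut component by any of its prefixes, and replacing the dropped ones by
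$\eps$.

Take a rule for $A$. The symbols of a kept or dropped component inherit its mark.
In the cut component, choose a variable or a gap (possibly at either end). The
chosen variable is marked \emph{cut}, the symbols to the left \emph{keep}, and
those to the right \emph{drop}. Erase the dropped terminals, and let the marks of
the variables determine the marks of the children. Each choice gives one rule for
$(A,\theta)$. Induction on derivations shows that $(A,\theta)$ generates the
intended tuples. The new start symbol is the old one marked \emph{cut}.

\emph{Contexts.} For each pair $A,B$ there are at most $(2k)!$ shapes. The
context that consists only of the leaf $B$ gives a rule without children for
$[B,B,(z_1,\dots,z_{\dim B})]$, in which all components are empty. Any other
context starts with a rule $A(\alpha_1,\dots,\alpha_{\dim A})\leftarrow
B_1,\dots,B_s$ and continues in some child $i$ with a context of some shape
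$\tau'$. Insert the variables of $[B_i,B,\tau']$ at the segment positions of
$\tau'$, and substitute the resulting components for the variables $x_{i,l}$ in
the $\alpha_j$. The positions of the $z_l$ in the result determine a shape
$\tau$. Cutting at the $z_l$ gives the components of a rule for $[A,B,\tau]$ with
the children $B_1,\dots,[B_i,B,\tau'],\dots,B_s$. The derivations from
$[A,B,\tau]$ then correspond to the contexts of this type, and their yields are
the segment tuples.
\end{proof}

\section{Proof of Lemma~\ref{lem_exchange}}
\begin{proof}
By merging adjacent factors that belong to no $I_i$, we may assume
$\ell\le2\kappa m+1$. Given the sets $J_i$, say that $i$ \emph{covers} a position
$x\in[\ell]$ if
\[
x\notin I_i\qquad\text{and}\qquad J_i=\{j\in I_i\mid j>x\}.
\]

We first choose the $J_i$ so that every position is covered. Let $c=\kappa+1$.
Pick each $J_i$ independently and uniformly among the $|I_i|+1\le c$ final
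segments of $I_i$, including the empty one. A position $x$ lies outside at least
$m-1$ of the sets $I_i$, and each of these indices $i$ covers $x$ with probability
at least $1/c$. So the probability that some position is uncovered is at most
\[
(2\kappa m+1)(1-1/c)^{m-1}\le 6c^3e^{-3c+1/2}.
\]
This is less than one for $c=2$ and decreases with $c$. Hence a suitable choice
exists.

Now let the words $y'_j$ be given, and put
\[
\rho_i=p^{\sum_{j\in J_i}(h(y_j)-h(y'_j))}.
\]
By assumption every $\rho_i$ is an integer. Write $w_T=y^T_1\cdots y^T_\ell$.
By~\eqref{eq_val},
\[
\val(w_T)=\sum_{x=1}^{\ell}F_x(T),\qquad\text{where}\quad
F_x(T)=\val(y^T_x)\,p^{\sum_{j>x}h(y^T_j)}.
\]
Fix $x$ and an index $i$ that covers it, and let $i\notin T$. Passing from $T$ to
$T\cup\{i\}$ does not change the factor at $x$. Among the factors to its right, it
replaces exactly those indexed by $J_i$. Hence
$F_x(T)=\rho_i\,F_x(T\cup\{i\})$. Pairing each such $T$ with $T\cup\{i\}$ shows
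\[
\sum_{T\subseteq[m]}(-1)^{|T|}\Bigl(\prod_{i'\in T}\rho_{i'}\Bigr)F_x(T)=0 .
\]
Summing over $x$, we get
\[
\sum_{T\subseteq[m]}(-1)^{|T|}\Bigl(\prod_{i'\in T}\rho_{i'}\Bigr)\val(w_T)=0 .
\]
The term for $T=\emptyset$ is $\val(w)$, and all coefficients are integers.
\end{proof}

\section{Proof of Lemma~\ref{lem_extremal}}
\begin{proof}
A \emph{state} is a pair $(Y,I)$ of a non-terminal and a set of its components.
Let $S\le2^K|G|$ be the number of states. A state $(Y,I)$ and a rule for $Y$
induce a state for each child: its set consists of the components whose variables
occur in some $\alpha_j$ with $j\in I$. Give the rule the total height of the
terminals in these $\alpha_j$ as its weight. The weight of a derivation from
$(Y,I)$, which is the sum of the weights of its rules, equals $h_I$ of its yield.

Let $\mu_i(s)$ be the least weight of a derivation from the state $s$ with at
most $i$ levels, and let $\mu_0(s)=\infty$. Dynamic programming computes
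$\mu_1,\dots,\mu_{S+1}$ together with optimal derivations, stored as a directed
acyclic graph. This graph gives SLPs for the yields. All values $\mu_S(s)$ are
finite, because every non-terminal generates a tuple.

\emph{Case 1: $\mu_{S+1}(s)=\mu_S(s)$ for all states $s$ reachable from $(X,J)$.}
Then the recurrence is stationary on these states. The computed derivation from
$(X,J)$ is optimal among all derivations, and its yield is the required tuple. It
contains no powers.

\emph{Case 2: $\mu_{S+1}(s)<\mu_S(s)$ for some reachable state $s$.}
Say that a state $s'$ \emph{improves at $i$} if $\mu_i(s')<\mu_{i-1}(s')$. If $s'$
improves at $i\ge2$, then some child in its optimal rule improves at $i-1$.
Otherwise the same rule would achieve the weight $\mu_i(s')$ with $i-1$ levels.
So the optimal derivation contains a path $s=s_{S+1},s_S,\dots,s_1$ on which each
$s_i$ improves at $i$. Two of these states are equal, say $s_i=s_j=(Y,I)$ with
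$i>j$. The context $C$ between them has weight $\mu_i(Y,I)-\mu_j(Y,I)<0$.

Choose a context $P$ that leads from $(X,J)$ to $(Y,I)$ by a path of at most $S$
rules, with computed derivations at the side branches. Let $T$ be a computed
derivation from $Y$. The weight of $P[C^N[T]]$ tends to $-\infty$ as $N$ grows.
It remains to write the yields as patterns.

Let $\sigma(l)$ be the component of the yield of $C$ that contains $z_l$.
Replacing $C$ by $C^{K!}$, we may assume $\sigma\circ\sigma=\sigma$. A component
$l$ outside the image of $\sigma$ contains no variable, so it is a constant word
$c_l$. A component $j$ in the image has the form $\beta_jz_j\beta'_j$, and every
variable $z_l$ in $\beta_j$ or $\beta'_j$ has $l$ outside the image. Let $v_j$ and
$v'_j$ arise from $\beta_j$ and $\beta'_j$ by replacing each $z_l$ with $c_l$, and
let $t$ be the yield of $C[T]$. By induction on $N$, the yield of $C^N[C[T]]$ has
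the components $c_l$ outside the image of $\sigma$ and
$v_j^N\,t_j\,(v'_j)^N$ inside it. The context $P$ uses each component once. So the
yield of $P[C^N[C[T]]]$ is a tuple of patterns with at most $2K$ powers. All words
in it have SLPs of size polynomial in $|G|$ and $K!$.
\end{proof}

\section{Proof of Theorem~\ref{thm_sketch}}
\begin{proof}
Every derivation tree is a sketch. So some sketch has an instance with a
non-integer value. Choose such a sketch with the fewest nodes, fix its parameter
values, and let $w$ be the instance. Suppose that the sketch has more than
$1+2m^2r$ nodes.

A \emph{region} is a set of at least two nodes that is either a full subtree, or
a full subtree minus one of its proper full subtrees. We claim that there are $m$
pairwise disjoint regions. Call an inner node \emph{low} if all its children are
leaves. If there are $m$ low nodes, then their subtrees are disjoint regions. If
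there is a downward path $\nu_0,\dots,\nu_{2m}$, then the subtree at $\nu_{2i-2}$
minus the subtree at $\nu_{2i}$ is a region for each $i\in[m]$, and these regions
are disjoint. Otherwise all inner nodes lie on fewer than $m$ paths from the root
to a low node, and each path has at most $2m$ nodes. The sketch then has at most
$1+2m^2r$ nodes, which we excluded. This proves the claim.

The $i$-th region stands for a derivation from some $A$, or for a context from
some $A$ to some $B$ with some shape $\tau$. Put $X_i=A$ in the first case and
$X_i=[A,B,\tau]$ in the second. The components or segments of the region form a
tuple of $L(X_i)$ with at most $2k$ entries. Every rule uses each variable exactly
once, so each entry occurs as one factor of $w$, and these occurrences do not
overlap. We obtain a factorization $w=y_1\cdots y_\ell$ and disjoint sets $I_i$ of
size at most $2k$, where $I_i$ indexes the entries of the $i$-th tuple. Replacing
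the region by another derivation from $A$, or by another context from $A$ to $B$
of shape $\tau$, changes exactly these factors.

Apply Lemma~\ref{lem_exchange} with $\kappa=2k$, and view each $J_i$ as a set of
components of $X_i$. By Lemma~\ref{lem_extremal} there is an $N_i$ such that
$e_{X_i,J_i}(N_i)$ has at most the same $h_{J_i}$ as the $i$-th tuple. We take its
components as the words $y'_j$ for $j\in I_i$. As $\val(w)\notin\Z$, there is a
non-empty $T$ with $\val(w_T)\notin\Z$. But $w_T$ is an instance of the sketch in
which each region $i\in T$ is replaced by the single node $(X_i,J_i)$. This sketch
has fewer nodes, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem_exponents}}
\begin{proof}
Let $s(N)=\val(w(N))$, and let $E_i$ be the operator that increases the $i$-th
argument of a function by one.

\emph{A recurrence for each parameter.}
Let $v_1,\dots,v_t$ with $t<d$ be the bases of the powers with exponent $N_i$,
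from left to right. Put $e_j=h(v_{j+1}\cdots v_t)$ and $\lambda_j=p^{e_j}$ for
$0\le j\le t$. Then $|e_j|\le L$. We claim that $P_i(E_i)s=0$ for
\[
P_i(X)=\prod_{j=0}^{t}(X-\lambda_j).
\]
With the other parameters fixed and $N_i=n$, the word is
$u_0v_1^nu_1\cdots v_t^nu_t$. By~\eqref{eq_val}, the factor $u_j$ contributes a
constant multiple of $\lambda_j^n$ to the value. The factor $v_j^n$ contributes a
constant multiple of $\sum_{l<n}\lambda_{j-1}^{l}\lambda_j^{n-l}$. The first term is
annihilated by $E_i-\lambda_j$ and the second by
$(E_i-\lambda_{j-1})(E_i-\lambda_j)$. This proves the claim. Note that $P_i$ does
not depend on the other parameters.

Write $P_i=P_i^+P_i^-$, where $P_i^+$ collects the factors with $e_j\ge0$. The
polynomial $P_i^+$ is monic and has integer coefficients. Let $d^+$ and $d^-$ be
the two degrees, so that $d^++d^-\le d$. We show that the function
$s_i=P_i^+(E_i)s$ is identically zero. This is clear if $d^-=0$, so let $d^-\ge1$.

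\emph{The other parameters are small.}
Fix the other parameters in $\{0,\dots,d-1\}$, and let $g(n)$ be the value of
$s_i$ at $N_i=n$. It is an integer combination of the values of $s$ at
$N_i=n,\dots,n+d^+$. By assumption, $g(n)$ and $g(H+n)$ are therefore integers for
$0\le n<d^-$. The equation $P_i^-(E_i)s_i=0$ can be rewritten as
\[
\prod_{j:\,e_j<0}\bigl(p^{-e_j}E_i-1\bigr)\,g=0 .
\]
So $g(n)$ is $p$ times an integer combination of $g(n+1),\dots,g(n+d^-)$. If $d^-$
consecutive values of $g$ lie in $p^l\Z$, then all earlier values lie in
$p^{l+1}\Z$. Going back from $H$, we find that $g(0),\dots,g(d^--1)$ are divisible
by $p^{H/d}=p^{d(2L+1)}$.

On the other hand, the instances with all parameters below $d$ have length at most
$dL$. By~\eqref{eq_val} their values are smaller than $p^{dL}$ in absolute value.
The absolute values of the coefficients of $P_i^+$ sum to at most
$(1+p^L)^d\le p^{d(L+1)}$. Hence $|g(n)|<p^{d(2L+1)}$ for $n<d^-$, and these values
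are zero. The recurrence given by $P_i^-$ then implies $g=0$.

\emph{The other parameters are arbitrary.}
For each $i'\ne i$, the function $s_i$ is annihilated by $P_{i'}(E_{i'})$, and
$P_{i'}$ is monic of degree at most $d$. Since $s_i$ vanishes when all other
parameters are below $d$, it vanishes everywhere.

Thus, in each argument, $s$ satisfies a monic recurrence of order at most $d$ with
integer coefficients. It takes integer values on $\{0,\dots,d-1\}^q$, and hence on
all of $\N^q$.
\end{proof}

\section{Proof of Lemma~\ref{lem_slp}}
\begin{proof}
We use two results on compressed words; see~\cite{Lohrey12}. Equality of two words
given by SLPs is decidable in polynomial time~\cite{Pla94}. A \emph{composition
system} is an SLP whose rules may also use a factor of an earlier word, specified
by positions in binary, and it can be converted to an SLP in polynomial time.

Assume that every rule has one letter or two non-terminals on its right-hand side,
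and that all non-terminals are used. We process them bottom-up and represent the
reduced form of each as $xy$, where $x$ has only closing brackets and $y$ has only
opening brackets. To concatenate $xy$ and $x'y'$, let $l=\min(|y|,|x'|)$. We test
whether the first $l$ letters of $x'$ are the barred mirror image of the last $l$
letters of $y$. This is an equality test on compressed words.

If the test fails, the word reduces to one with a factor $a_i\bar a_j$, $i\ne j$,
and it is not well-formed. Otherwise we cancel the $2l$ letters. The new $x$ and
$y$ are concatenations of factors of the old words, so all these words are
described by one composition system of linear size. The input is well-formed if
and only if no test fails and the final $x$ is empty.
\end{proof}

\section{Proof of Theorem~\ref{thm_limits}}
\begin{proof}
\emph{Part 1.}
Given an integer polynomial $D$ in $l$ variables, write $D^2-1=P-Q$ with
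polynomials $P,Q$ that have non-negative coefficients. Then $D$ has no zero in
$\N^l$ if and only if $P\ge Q$ on $\N^l$. This is undecidable by the negative
solution of Hilbert's tenth problem.

Use unary input symbols $c_1,\dots,c_l$ and one leaf symbol, and let $n\in\N^l$
count the unary symbols in the input. For every monomial $\mu$ that divides a
monomial of $P$ or $Q$, take a state $q_\mu$ with output $a^{\mu(n)}$. At the leaf
it prints $a^{\mu(0)}$. Increasing $n_i$ by one turns $\mu$ into a non-negative
integer combination of its divisors, and the rule of $q_\mu$ for $c_i$ calls their
states accordingly. Take similar states for $\bar a$. An axiom can now print
\[
a^{P(n)}\,\bar a^{Q(n)}\,a^{Q(n)}\,\bar a^{P(n)},
\]
and this word is balanced if and only if $P(n)\ge Q(n)$.

\emph{Part 2.}
Let $g,g'$ be non-erasing morphisms that form an instance of Post's correspondence
problem. For a non-empty input word $w$, put
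$u=g(w)\,\#^{|g'(w)|}$ and $u'=g'(w)\,\#^{|g(w)|}$. These words have the same length
$n$, and they are equal if and only if $g(w)=g'(w)$. In four passes a transducer
prints
\[
(a\,b_{u_1}\bar b_{u_1})\cdots(a\,b_{u_n}\bar b_{u_n})\;
(b_{u'_n}\bar b_{u'_n}\,\bar a)\cdots(b_{u'_1}\bar b_{u'_1}\,\bar a).
\]
This is the bracketing of a tree with a path of $n$ nodes labeled $a$. The $i$-th
of them has the first child $b_{u_i}$ and the last child $b_{u'_i}$. The trees in
which some $a$-node has differently labeled first and last children form a regular
language. All outputs belong to it if and only if the instance has no solution.

\emph{Part 3.}
A reset counter machine has finitely many control states and counters, and the
counters are initially zero. Each transition increments one counter, resets it to
zero, or decrements it. A decrement is allowed only if the counter is positive.
Reachability of a given control state from the initial state $s_0$ is
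Ackermann-hard~\cite{Sch10}.

The input of the transducer is a sequence of transitions, read from the leaf to the
root. The output lies in the free group on $a,b$. There is a state $c_i$ for each
counter and a state $r_s$ for each control state. Every state has a barred partner
whose right-hand sides are the formal inverses of its own. At the leaf, $r_{s_0}$
prints $b$ and all other unbarred states print $\eps$.

Consider a transition from $s$ to $s'$ that acts on counter $i$. The right-hand side
of $c_i$ is $c_i(x_1)\,a$ for an increment, $c_i(x_1)\,a^{-1}$ for a decrement, and
$\eps$ for a reset. For $j\ne i$, the right-hand side of $c_j$ is $c_j(x_1)$. The
right-hand side of $r_{s'}$ is
\[
r_s(x_1)\,c_i(x_1)\,\bar r_s(x_1)\,\bar c_i(x_1)
\]
for a decrement, and $r_s(x_1)$ otherwise. All other states $r_{s''}$ print $\eps$.

We show the following by induction on the input.
\begin{compactitem}
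\item If the input is a legal run that ends in $s$ with the counter values $n_i$,
then $c_i$ yields $a^{n_i}$, the state $r_s$ yields an element outside
$\langle a\rangle$, and every other $r_{s''}$ yields $1$.
\item If the input is not a legal run, then every $r_{s''}$ yields $1$.
\end{compactitem}
If the new transition starts in a control state $s$ for which $r_s$ yields $1$, then
all states $r_{s''}$ yield $1$ afterwards. This covers illegal earlier steps and
wrong source states. Otherwise $r_s$ yields some $y\notin\langle a\rangle$, and only
decrements need an argument. If $n_i=0$, the commutator $ya^{n_i}y^{-1}a^{-n_i}$ is
trivial. If $n_i>0$, it is non-trivial, because the centralizer of $a^{n_i}$ is
$\langle a\rangle$. Its exponent sum in $a$ is zero, so it lies outside
$\langle a\rangle$.

Hence the transducer with the axiom $r_s(x)$ has the constant output $1$ if and only
if $s$ is unreachable. The construction takes polynomial time.
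\end{proof}

\end{document}
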